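\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title[Steinberg places and Betti numbers]{Steinberg places and the first
Betti number\\ of arithmetic hyperbolic three manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11F75; Secondary 11F70, 22E40, 57M50}

\begin{abstract}
We give a simpler proof of Rajan's non-vanishing theorem for the
cohomology of congruence lattices in $SL_1(D)$, including its version
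with coefficients. Here $D$ is a quaternion division algebra whose centre
lies between a totally real field and a solvable extension of that field.
The original proof depends on the general theorem on solvable descent,
and through it on a theorem of Lapid and Rogawski. We use neither. If the
cusp form is made Steinberg at finitely many auxiliary primes, the
obstruction to descent vanishes for a local reason, and cyclic base change
in prime degree is enough.
\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $E$ and a quaternion division algebra $D$ with centre
$E$. Put $G=SL_1(D)$ and $G_\infty=G(E\otimes\R)$, and choose a maximal
compact subgroup $U_\infty\subset G_\infty$. The symmetric space
$M=G_\infty/U_\infty$ is a product, with one hyperbolic plane for each
real place at which $D$ splits and one hyperbolic three space for each
complex place. We write $s$ for the number of these factors.

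The adeles and finite adeles of a number field $K$ are written $\A_K$ and
$\A_{K,f}$, and its idele class group is written $C_K$. A compact open
subgroup $U\subset G(\A_{E,f})$ determines the congruence subgroup
$\Gamma_U=G(E)\cap U$. It is a cocompact lattice in $G_\infty$, and is
torsion-free when $U$ is small.

Our purpose is to give a simpler proof of the following theorem of Rajan
\cite{R2}.

\begin{theorem}\label{constant}
Suppose that $F\subset E\subset L$, where $F$ is totally real and $L/F$ is
a finite Galois extension with solvable group. Then there is a compact
open subgroup $U$ such that
\[ H^s(\Gamma\backslash M,\C)\neq 0 \]
for every torsion-free subgroup $\Gamma$ of finite index in $\Gamma_U$.
\end{theorem}

Labesse and Schwermer \cite{LS} had treated the fields $E$ that can be
reached from $F$ by successive cyclic and cubic extensions. They construct
a cusp form over $F$ by means of pseudo-coefficients, lift it to $E$, and
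transfer it to $D$. Rajan's idea is to lift the form all the way to $L$
and then descend to $E$. Descent is available only up to a twist, which
does not matter for $SL_2$. He obtains it from his description of the
image of solvable base change \cite{R1}.

The difficulty in that description is the following. Let $K'/K$ be a
cyclic step in the descent, with Galois group generated by $\sigma$. One
arrives at a cuspidal representation $\Pi$ over $K'$ satisfying only
$\Pi^\sigma\simeq\Pi\otimes\omega$, where the character $\omega$ is
trivial on the norms from $C_{K'}$ to $C_K$. To continue, one has to know
that $\omega$ is trivial on the whole of $C_K$. This is the theorem of
Lapid and Rogawski \cite{LR}. Clozel and Rajan \cite{CR} extended it to
$GL_n$ by the stable twisted trace formula, and their paper contains a full
account of the passage from it to solvable descent.

We keep Rajan's route through $L$, but exploit the freedom to choose the
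cusp form. Suppose that $\Pi$ is a twist $\St\otimes\mu$ of the Steinberg
representation above a place $w$ of $K$ that does not split in $K'$. The
local component of $\omega$ there is then $\mu^\sigma/\mu$, which is
trivial on $K_w^\times$. But $K_w^\times$ and the norms generate $C_K$, so
the difficulty disappears. There are only finitely many steps $K'/K$
between $F$ and $L$, and we can provide a Steinberg place for each of them
at the outset. If we also regard representations only up to twist, base
change becomes a bijection onto the Galois invariants, and the solvable
case follows formally from the cyclic one.

These two observations replace \cite{LR} and \cite{R1}. They do not reprove
those results for arbitrary cusp forms, which the theorem does not require.
The liftings we use are cyclic base change for $GL_2$ in prime degree and
the Jacquet--Langlands correspondence, both already needed in \cite{LS}.
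We also do without pseudo-coefficients and $L$-packets for $SL_2$, since
the initial form is obtained by a standard argument on a definite
quaternion algebra. The handling of characters through self-twists and
Hilbert's Theorem 90 is taken from \cite{LR}, \cite{R1} and \cite{CR}.
Steinberg components are a familiar way to keep a base change cuspidal, and
they serve in \cite{LS} and \cite{R2} to permit the transfer to $D$. A
Steinberg hypothesis also appears in the solvable descent for $GSp_{2n}$
of Patrikis and Tang \cite[Corollary 5.3]{PT}. We know of no earlier use
of non-split Steinberg places to avoid the theorem of Lapid and Rogawski.

A different method, due to Clozel \cite{C}, starts from algebraic Hecke
characters. It applies to any $E$, but imposes conditions on the finite
places at which $D$ ramifies.

For three manifolds, Theorem \ref{constant} reads as follows.

\begin{corollary}\label{three}
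In the situation of Theorem \ref{constant}, suppose that $E$ has a single
complex place and that $D$ splits at no real place. Then the closed
hyperbolic three manifold $\Gamma\backslash M$ has positive first Betti
number for all sufficiently small congruence subgroups $\Gamma$.
\end{corollary}

The first results of this kind were obtained by Millson \cite{M} from
totally geodesic hypersurfaces. Agol \cite{A} has since shown that every
closed hyperbolic three manifold has a finite cover with positive first
Betti number. His theorem does not say that the cover can be taken to be a
congruence cover, and so it does not contain the corollary.

\begin{example}
The field $E=\Q(\alpha)$ with $\alpha^4=\alpha+1$ is of the kind singled
out in \cite{R2}. It has one complex place, and its Galois closure $L$ has
group $S_4$ over $F=\Q$. Corollary \ref{three} applies to every $D$
ramified at the two real places. The proof ascends to $L$ by cyclic steps
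of degrees $2,3,2,2$, and returns to $E$ by steps of degrees $3$ and $2$.
\end{example}

\section{General coefficients}

We recall the coefficient systems of \cite{LS} and \cite{R2}. For
$k\geq1$, let $V_k=\mathrm{Sym}^{k-1}\C^2$, viewed as a representation of
$SL_2(\C)$, $SL_2(\R)$ or $SU(2)$. Let $W_k$ be the representation
$V_k\otimes\overline{V}_k$ of $SL_2(\C)$. An irreducible finite dimensional
complex representation of $SL_2(F\otimes\R)$ has the form
$V=\bigotimes_{v\mid\infty}V_{k(v)}$. Whenever $w$ is a place above $v$ in
an extension of $F$, we put $k(w)=k(v)$. Then
\[ \Psi(V)=\bigotimes_{w\ \mathrm{real}}V_{k(w)}\ \otimes
   \bigotimes_{w\ \mathrm{complex}}W_{k(w)}, \]
with $w$ running over the archimedean places of $E$, is a representation of
$G_\infty$. For reducible $V$, define $\Psi(V)$ by taking direct sums. A
finite dimensional representation $W$ of $G_\infty$ gives a local system
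${\mathcal L}_W$ on $\Gamma\backslash M$.

\begin{theorem}\label{general}
Let $F\subset E\subset L$ be as in Theorem \ref{constant}, and let $V$ be a
non-zero finite dimensional complex representation of $SL_2(F\otimes\R)$.
Then there is a compact open subgroup $U$ such that
\[ H^s(\Gamma\backslash M,{\mathcal L}_{\Psi(V)})\neq0 \]
for every torsion-free subgroup $\Gamma$ of finite index in $\Gamma_U$.
\end{theorem}

This is \cite[Theorem 2]{R2}. No parity condition is placed on the $k(v)$.
Taking all of them equal to $1$ gives Theorem \ref{constant}.

\section{Proof}

Since $\Psi$ is additive, we may take $V=\bigotimes V_{k(v)}$ irreducible.
We first fix our language and state the three classical results from which
the required automorphic form will be built.

Idele class characters and cuspidal representations are understood to be
unitary. A \emph{representation over} $K$ is an irreducible admissible
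representation of $GL_2(\A_K)$. At a finite place, a local component is
\emph{special} if it has the form $\St\otimes\mu$, or equivalently if its
Langlands parameter has non-zero monodromy. The character $\mu$ is then
uniquely determined. At an archimedean place, we say that a component has
\emph{type $k$} if the restriction of its parameter to $\C^\times$ is a sum
of two characters with ratio $(z/\bar z)^{\pm k}$. Here $k\geq 1$. At a
real place such a parameter is irreducible, because characters of the Weil
group of $\R$ are trivial on the unit circle. Thus for $GL_2(\R)$, type $k$
means a twist of the discrete series of weight $k+1$.

Given a representation $\pi$ over $K$ and a finite extension $K'/K$, let
$\pi_{K'}$ be the representation over $K'$ obtained by restricting all the
local parameters. This operation is transitive, and is compatible with
twists and with field automorphisms. The latter act by
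$\pi^\sigma=\pi\circ\sigma$. A cuspidal representation is \emph{dihedral}
if it is automorphically induced from a quadratic extension. Its parameters
then have no monodromy, so it has no special component.

\medskip\noindent
\textbf{(CF)} \emph{Class field theory} \cite{T}. Let $K'/K$ be cyclic of
prime degree, with generator $\sigma$ and norm $N$. Some finite place $w$
of $K$ does not split in $K'$, and for any such place
$C_K=K_w^\times\cdot NC_{K'}$. A character of $C_{K'}$ has the form
$\psi\circ N$ if it is $\sigma$-invariant, and has the form
$\chi/\chi^\sigma$ if it is trivial on $C_K$. (The last sentence is the
Pontryagin dual of the exact sequence
\[ C_K\longrightarrow C_{K'}\xrightarrow{\ 1-\sigma\ }C_{K'}
   \xrightarrow{\ N\ }C_K \]
given by Hilbert's Theorem 90 for idele classes. All the maps in it have
closed image.)

\medskip\noindent
\textbf{(BC)} \emph{Base change in prime degree} \cite[Chapters 2 and
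11]{L}. Let $K'/K$ be cyclic of prime degree.
\begin{itemize}
\item[(a)] If $\pi$ is cuspidal over $K$ and not dihedral, then $\pi_{K'}$
is cuspidal.
\item[(b)] Every $\Gal(K'/K)$-invariant cuspidal representation over $K'$
equals $\pi_{K'}$ for some cuspidal $\pi$ over $K$, and any two such $\pi$
are twists of each other.
\item[(c)] Over any number field, a cuspidal $\pi$ with
$\pi\otimes\eta\simeq\pi$ for some character $\eta\neq1$ is dihedral.
\end{itemize}
See also \cite[Chapter 3, Theorems 4.2 and 5.1]{AC}, and
\cite[Lemma VII.2.6]{HT} for the description of the local lifting by
parameters.

\medskip\noindent
\textbf{(JL)} \emph{The Jacquet--Langlands correspondence} \cite{JL},
\cite[\S8]{GJ}. Let $B$ be a quaternion division algebra over $K$, and put
$B_\A=B\otimes_K\A_K$. The irreducible unitary automorphic representations
of $B_\A^\times$ other than characters correspond bijectively to the
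cuspidal representations over $K$ that are discrete series wherever $B$
ramifies. Local components agree where $B$ splits. At a ramified finite
place, characters correspond to special representations. At a ramified real
place, the representations restricting to $V_k$ on $SU(2)$ correspond to
those of type $k$.

\medskip
Now choose a non-empty finite set $S$ of finite places of $F$ such that:
\begin{itemize}
\item[(S1)] every finite place at which $D$ ramifies lies above $S$;
\item[(S2)] whenever $F\subset K\subset K'\subset L$ with $K'/K$ cyclic of
prime degree, some place of $K$ above $S$ does not split in $K'$;
\item[(S3)] $|S|+[F:\Q]$ is even.
\end{itemize}
Condition (S2) can be met by (CF), as it concerns finitely many pairs of
fields. Condition (S3) is then met by adding a place if necessary.

For $F\subset K\subset L$, call a cuspidal representation over $K$
\emph{good} if it is special at every place above $S$ and has type $k(w)$
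at every archimedean place $w$. These local conditions are preserved by
twists and by $F$-automorphisms of $K$. They hold for $\pi$ if and only if
they hold for $\pi_{K'}$, since restricting a parameter changes neither its
monodromy nor its values on $\C^\times$. A good representation $\pi$ is not
dihedral, so by (BC)(c),
\begin{equation}\label{notwist}
\pi\otimes\eta\simeq\pi\quad\Longrightarrow\quad\eta=1.
\end{equation}
Let $\cP(K)$ be the set of good representations over $K$, \emph{taken up to
twist} by idele class characters. We shall show that $\cP(E)$ is not empty.

\begin{lemma}\label{exist}
The set $\cP(F)$ is not empty.
\end{lemma}

\begin{proof}
By (S3) there is a quaternion algebra $B$ over $F$ ramified exactly at $S$
and at the archimedean places. At these places the norm one groups $B_v^1$
are compact. Consider the compact group
\[ J=\prod_{v\mid\infty}B_v^1\times\prod_{v\in S}B_v^1\times J_0, \]
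where $J_0$ is a compact open subgroup of the restricted product of the
groups $SL_2(F_v)$ over the remaining places. Embed $\R_{>0}$ diagonally at
infinity. Taking reduced norms shows that
$J\cap\R_{>0}B^\times=J\cap B^\times$. This group is discrete and compact,
hence finite, and we shrink $J_0$ to make it trivial. Then $J$ embeds as a
closed subset of the compact space
$X=\R_{>0}B^\times\backslash B_\A^\times$. Restriction of continuous
functions from $X$ to $J$ is surjective and $J$-equivariant. So every
irreducible representation of $J$ occurs in $L^2(X)$, and therefore in one
of the irreducible automorphic representations of which $L^2(X)$ is the
Hilbert sum.

Let $\pi'$ be such a summand containing
$\bigl(\bigotimes_{v\mid\infty}V_{k(v)}\bigr)\otimes1\otimes\rho$, where
$\rho$ is any non-trivial irreducible representation of $J_0$. Characters
of $B_\A^\times$ are trivial on $J_0$, so $\pi'$ is not a character. For
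$v\in S$, the component $\pi'_v$ has a non-zero vector fixed by $B_v^1$,
which is normal with abelian quotient. Hence $\pi'_v$ is a character. For
$v\mid\infty$ we have $B_v^\times=\R_{>0}\times SU(2)$, so $\pi'_v$
restricts to $V_{k(v)}$. By (JL), $\pi'$ corresponds to a good
representation over $F$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $F\subset K\subset K'\subset L$, with $K'/K$ cyclic of prime degree.
Then $\pi\mapsto\pi_{K'}$ induces a bijection
$\cP(K)\to\cP(K')^{\Gal(K'/K)}$.
\end{lemma}

\begin{proof}
The map is defined, by (BC)(a). Let $\sigma$ generate $\Gal(K'/K)$.

Suppose that $\pi$ and $\pi'$ are good and that
$\pi'_{K'}\simeq\pi_{K'}\otimes\omega$. Applying $\sigma$ and using
\eqref{notwist} gives $\omega^\sigma=\omega$. Thus $\omega=\psi\circ N$ by
(CF). Now $\pi'$ and $\pi\otimes\psi$ have the same base change, so they
are twists of each other by (BC)(b). This proves injectivity.

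For surjectivity, let $\Pi$ be good over $K'$, with
\begin{equation}\label{inv}
\Pi^\sigma\simeq\Pi\otimes\omega .
\end{equation}
Iterating this $[K':K]$ times gives $\Pi\simeq\Pi\otimes(\omega\circ N)$.
By \eqref{notwist}, $\omega$ is trivial on $NC_{K'}$. By (S2), some place
$w$ of $K$ above $S$ has a unique extension $w'$ to $K'$. Write
$\Pi_{w'}=\St\otimes\mu$. Since $\sigma$ fixes $w'$, the component of
\eqref{inv} at this place is
\[ \St\otimes\mu^\sigma\simeq\St\otimes\mu\,\omega_{w'} . \]
Hence $\omega_{w'}=\mu^\sigma/\mu$, which is trivial on $K_w^\times$. It
follows that $\omega$ is trivial on $K_w^\times\cdot NC_{K'}=C_K$, and so
$\omega=\chi/\chi^\sigma$ by (CF). Then \eqref{inv} says that
$\Pi\otimes\chi$ is $\sigma$-invariant. By (BC)(b) it equals $\pi_{K'}$ for
a cuspidal $\pi$, and $\pi$ is good because $\pi_{K'}$ is.
\end{proof}

\begin{lemma}\label{solvable}
For every field $K$ between $F$ and $L$, the map $\pi\mapsto\pi_L$ induces
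a bijection $\cP(K)\to\cP(L)^{\Gal(L/K)}$.
\end{lemma}

\begin{proof}
We use induction on $[L:K]$, the case $K=L$ being trivial. Otherwise, as
$\Gal(L/K)$ is solvable, $L$ contains a cyclic extension $K'/K$ of prime
degree. The bijection $\cP(K')\to\cP(L)^{\Gal(L/K')}$ given by induction
commutes with $\Gal(L/K)$. Taking invariants, we get a bijection
$\cP(K')^{\Gal(K'/K)}\to\cP(L)^{\Gal(L/K)}$. Compose it with the bijection
of Lemma \ref{cyclic}.
\end{proof}

Lemmas \ref{exist} and \ref{solvable} give
\[ \emptyset\neq\cP(F)\simeq\cP(L)^{\Gal(L/F)}\subset
   \cP(L)^{\Gal(L/E)}\simeq\cP(E). \]
So there is a good representation $\pi$ over $E$. By (S1) and the
archimedean conditions, it is discrete series wherever $D$ ramifies. By
(JL) it corresponds to an automorphic representation $\pi^D$ of
$D_\A^\times$.

It remains to pass to cohomology, in the usual way. Let $w$ be an
archimedean place of $E$, and put $k=k(w)$. The restriction of $\pi^D_w$ to
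$G(E_w)$ is as follows.
\begin{itemize}
\item If $G(E_w)=SL_2(\R)$, it is the sum $D_k^+\oplus D_k^-$ of the two
discrete series of weight $k+1$.
\item If $G(E_w)=SL_2(\C)$, it is the irreducible principal series $I_k$
unitarily induced from $\mathrm{diag}(z,z^{-1})\mapsto(z/\bar z)^k$.
\item If $G(E_w)=SU(2)$, it is $V_k$.
\end{itemize}
For these representations one has the standard non-vanishing results (see
\cite{BW})
\begin{equation}\label{local}
\begin{aligned}
H^1(\mathfrak{sl}_2(\R),SO(2);D_k^\pm\otimes V_k)&\neq0,\\
H^1(\mathfrak{sl}_2(\C),SU(2);I_k\otimes W_k)&\neq0,\\
H^0(\mathfrak{su}_2,SU(2);V_k\otimes V_k)&\neq0.
\end{aligned}
\end{equation}
Let $\fg$ be the Lie algebra of $G_\infty$. By \eqref{local} and the
K\"unneth formula, $\pi^D$ is a direct sum of irreducible unitary
$(\fg,U_\infty)$-modules $\tau$, each of which satisfies
\begin{equation}\label{kunneth}
H^s(\fg,U_\infty;\tau\otimes\Psi(V))\neq0 .
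\end{equation}

Realise $\pi^D$ on a space ${\mathcal V}$ of automorphic forms that are
finite under a maximal compact subgroup $U'_\infty\supset U_\infty$ of
$(D\otimes_\Q\R)^\times$. Let $Z_\infty$ be the centre of this last group,
so that $(D\otimes_\Q\R)^\times=G_\infty Z_\infty U'_\infty$. The space
${\mathcal V}$ is stable under right translation by $Z_\infty U'_\infty$
and by the finite adelic points of $D^\times$. Hence some
$\phi\in{\mathcal V}$ does not vanish identically on $G_\infty$. Choose a
compact open subgroup $U\subset G(\A_{E,f})$ fixing $\phi$. Restriction to
$G_\infty$ is a non-zero map of $(\fg,U_\infty)$-modules
\[ {\mathcal V}^U\longrightarrow C^\infty(\Gamma_U\backslash G_\infty). \]
So one of the modules $\tau$ embeds in
$C^\infty(\Gamma_U\backslash G_\infty)$, and hence in
$C^\infty(\Gamma\backslash G_\infty)$ for every $\Gamma$ of finite index in
$\Gamma_U$. For torsion-free $\Gamma$, Matsushima's formula
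\cite[Chapter VII]{BW} identifies
$H^s(\Gamma\backslash M,{\mathcal L}_{\Psi(V)})$ with
\[ \bigoplus_{\tau'}
 \Hom_{\fg,U_\infty}\bigl(\tau',C^\infty(\Gamma\backslash G_\infty)\bigr)
 \otimes H^s(\fg,U_\infty;\tau'\otimes\Psi(V)), \]
where $\tau'$ runs over the irreducible unitary $(\fg,U_\infty)$-modules.
By \eqref{kunneth}, the term $\tau'=\tau$ is non-zero. This proves Theorem
\ref{general}, and with it Theorem \ref{constant} and Corollary
\ref{three}. \qed

\end{document}
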